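\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}

\title{Short proofs of the minimax rates in shuffled regression, unlinked regression, and deconvolution under vanishing noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In shuffled and unlinked regression, a monotone function is estimated from covariates and responses whose pairing is unknown. Durot and Mukherjee compared these two problems with Wasserstein deconvolution when the noise level $\sigma_n$ may tend to zero, and found a phase transition near $\sigma_n=n^{-1/2}$. We give short, self-contained proofs of all their minimax bounds. Every lower bound comes from two hypotheses, and every upper bound comes from estimating the empirical distribution of the unobserved signals. The simpler arguments also give sharper results. Under supersmooth noise of order $\beta$, deconvolution and unlinked regression have rate $\sigma_n(\log n)^{-1/\beta}+n^{-1/2}$ for every bounded sequence $\sigma_n$. Under Gaussian noise, shuffled regression is strictly easier exactly when $\sigma_n=o(\sqrt{\log n/n})$. The lower bound behind this last statement previously rested on a conjecture, which we do not need and which turns out to be false.
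\end{abstract}

\section{Introduction}

Regression methods normally take for granted that each response comes attached to its covariate. Anonymization can destroy this link, and so can the collection of the two variables by different agencies. Consider the model
\begin{equation}\label{eq:model}
Y=m(X)+\sigma_n\delta ,
\end{equation}
where $m$ is non-decreasing and the law of the error is known. In \emph{shuffled regression}, $n$ pairs are drawn from \eqref{eq:model} and the pairing is then lost. Data of this kind go back to the matching problem of \cite{DFG}, and the monotone model with fixed design is treated in \cite{RW,SS}. In \emph{unlinked regression} \cite{CS,BDD}, the two samples need not even concern the same individuals.

Both problems are close to \emph{deconvolution}, where the law of a signal $Z$ is estimated from copies of $Z+\sigma_n\delta$. For supersmooth errors and a fixed noise level, the rates are logarithmic. This was shown for densities in \cite{CH,Fan} and for Wasserstein distances in \cite{DM}. Density estimation with a small noise level is studied in \cite{Del}.

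Durot and Mukherjee \cite{DuM} studied the three problems together, allowing $\sigma_n\to0$ and assuming no smoothness of the signal. Their main result is a comparison of the three minimax risks. Unlinked regression is as hard as deconvolution, whereas shuffled regression is easier below a noise level close to $n^{-1/2}$ and equally hard above it. Their lower bounds adapt the hypercube construction of \cite{DM}, with an additional multinomial resampling step in the shuffled model. Their upper bounds combine a risk bound from \cite{DFM} with bracketing entropy and an analysis of spacings. Logarithmic gaps remain near the threshold, and the matching lower bound for shuffled regression is conditional on a conjecture. We know of no other proof of this comparison.

\medskip\noindent
{\bf Our contributions: }We prove the whole comparison, that is, Theorems 2.4, 2.6, 3.1, 3.3, 4.1, 4.2, 4.3 and 4.5 and Corollary 3.2 of \cite{DuM}, without the conjecture. The proof consists of six short lemmas, all proved here, and uses only textbook facts. Three observations shorten it.
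\begin{enumerate}
\item \emph{Two hypotheses suffice.} We take the signal densities $f(z)(1\pm\sin bz)$, where $f$ is built from the noise itself. For Gaussian noise, if the signal is a small fixed multiple of the noise in scale, a shuffled sample is close in total variation to two independent samples. The same pair therefore serves in all three models.
\item \emph{The natural target is the empirical law of the signals.} Given the signals, the empirical law of the responses fluctuates by only $\sqrt{\sigma_n/n}$ in Wasserstein distance. This gives the shuffled upper bound directly. The other two models add an ordinary sampling error $n^{-1/2}$.
\item \emph{Level sets of monotone functions are intervals.} A binomial tail bound therefore converts empirical loss into population loss. This replaces both the entropy bounds and the spacings.
\end{enumerate}

Several ingredients are due to others. Oscillating perturbations are the classical source of lower bounds in deconvolution \cite{CH,Fan}. Our estimator is a $W_1$ version of the minimum Wasserstein deconvolution estimator of Rigollet and Weed \cite{RW}, who also identified the empirical loss with a Wasserstein distance. Lemma~\ref{lem:inv} is an inversion inequality of the kind found in \cite{Ng,RS}. Lemma~\ref{lem:fluct} is a conditional form of a standard bound \cite[Theorem 3.2]{BL}. Lemma~\ref{lem:shuffle} is a weak form of the second moment formula of Bai and Hsing \cite{BH} (see \cite[Theorem 1]{JWX}), and our direct proof of it is in the spirit of the doubly centered expansion of Han and Niles-Weed \cite{HN}.

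\medskip\noindent
{\bf Organization of the paper: }Sections~\ref{sec:dec}, \ref{sec:unl} and \ref{sec:shuf} state the results for the three models. Section~\ref{sec:conj} deals with the conjecture, and Section~\ref{sec:concl} lists open questions. Appendix~\ref{app:main} derives the theorems from the six lemmas, which are proved in Appendix~\ref{app:lem}.

\section{Deconvolution under vanishing noise}\label{sec:dec}

Throughout, $n\ge2$, $0<\sigma_n\le\bar\sigma$, and $a,M>0$. The error $\delta$ has mean zero, variance one and a known law $\mu_\delta$, and $\mu_\epsilon$ is the law of $\sigma_n\delta$. We write $\star$ for convolution and $\mu^*(t)=\int e^{itx}\,d\mu(x)$. The positive constants $c,C$ may change from line to line. They depend only on $a$, $M$, $\bar\sigma$ and $\mu_\delta$.

Let $\cD(M,a)$ be the set of laws $\mu$ on $\R$ with $\int|z|^{a+2}d\mu\le M$. The data are $Y_i=Z_i+\sigma_n\delta_i$ for $1\le i\le n$, with $Z_i\sim\mu$, $\delta_i\sim\mu_\delta$, and all these variables independent. The minimax risk is
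\[
\cR_D=\inf_{\hat\mu}\sup_{\mu\in\cD(M,a)}E\,W_1(\hat\mu,\mu),
\]
where $W_1$ is the Wasserstein distance of order one. We begin with the lower bound.

\begin{assumption}\label{ass:L}
$E|\delta|^{a+2}<\infty$, and $|\mu_\delta^*(t)|\le C_1e^{-c_1|t|^\beta}$ for all $t$ and some $c_1,C_1,\beta>0$.
\end{assumption}

\begin{theorem}\label{th:DL}
Under Assumption~\ref{ass:L}, $\cR_D\ge c\big(\sigma_n(\log n)^{-1/\beta}+n^{-1/2}\big)$.
\end{theorem}

The definition of supersmoothness in \cite{DuM} allows an extra polynomial factor, which is absorbed by decreasing $c_1$. Theorem~\ref{th:DL} is thus \cite[Theorem 2.4]{DuM}, now for every $M>0$. The upper bound needs the reverse inequality.

\begin{assumption}\label{ass:U}
$E|\delta|^{a+2}<\infty$, and $|\mu_\delta^*(t)|\ge c_2e^{-C_2|t|^\beta}$ for all $t$ and some $c_2,C_2,\beta>0$.
\end{assumption}

\begin{theorem}\label{th:DU}
Under Assumption~\ref{ass:U}, $\cR_D\le C\big(\sigma_n(\log n)^{-1/\beta}+n^{-1/2}\big)$.
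\end{theorem}

Assumption~\ref{ass:U} follows from the hypotheses of \cite[Theorem 2.6]{DuM}, which also require symmetry and bounds on two derivatives of $1/\mu_\delta^*$. For a fixed $\eta>0$, the rate obtained there is
\[
v_n=\begin{cases}
\sigma_n\big(\log(n\sigma_n^2\log n)\big)^{-1/\beta}&\text{if }\sigma_n\sqrt n\ge(\log n)^\eta,\\
n^{-1/2}(\log\log n)^{-1/\beta}(\log n)^\eta&\text{if }1<\sigma_n\sqrt n<(\log n)^\eta,\\
n^{-1/2}&\text{if }\sigma_n\sqrt n\le1.
\end{cases}
\]
Both terms of our bound are $O(v_n)$. This is immediate in the last two ranges. In the first, the logarithm in $v_n$ is $O(\log n)$, and it is also $O(\log x)=O(x^\beta)$ with $x=\sigma_n\sqrt n$. When both assumptions hold with the same $\beta$, as they do for Gaussian noise with $\beta=2$, our two bounds match at every noise level.

\section{Unlinked regression under vanishing noise}\label{sec:unl}

From now on, $X\in[0,1]$ is independent of $\delta$ and has a law $\mu_X$ with continuous distribution function $F_X$. Let $\cM$ be the set of non-decreasing left-continuous functions on $[0,1]$. As in \cite{DuM}, it includes unbounded quantile functions, so infinite values are allowed on a $\mu_X$-null set. Let $\cM(M,a)$ be the set of $m\in\cM$ with $\int|m|^{a+2}d\mu_X\le M$.

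The data are i.i.d.\ copies $X_1,\dots,X_n$ of $X$ and i.i.d.\ copies $Y_1,\dots,Y_n$ of the response in \eqref{eq:model}. Their joint law $\pi$ is unknown, and the two samples may or may not be independent. With $\hat\mu_X$ the empirical law of the $X_i$, set
\[
\cR_U(\mu)=\inf_{\hat m\in\cM}\ \sup_{m\in\cM(M,a)}\ \sup_\pi\ E_\pi\int|\hat m-m|\,d\mu,\qquad\mu\in\{\mu_X,\hat\mu_X\}.
\]
The two choices of $\mu$ give the \emph{population} and the \emph{empirical} risk.

\begin{theorem}\label{th:UL}
Under Assumption~\ref{ass:L}, $\cR_U(\mu)\ge c\big(\sigma_n(\log n)^{-1/\beta}+n^{-1/2}\big)$ for $\mu\in\{\mu_X,\hat\mu_X\}$. The bound remains true if the samples are known to be independent, $\mu_X$ is known, and non-monotone estimators are allowed.
\end{theorem}

\begin{theorem}\label{th:UU}
Under Assumption~\ref{ass:U}, $\cR_U(\mu)\le C\big(\sigma_n(\log n)^{-1/\beta}+n^{-1/2}\big)$ for $\mu\in\{\mu_X,\hat\mu_X\}$.
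\end{theorem}

These contain Theorem 3.1, Corollary 3.2 and Theorem 3.3 of \cite{DuM}. No density is required of $X$, and our estimators use no knowledge of $\mu_X$.

\section{Shuffled regression under vanishing noise}\label{sec:shuf}

Now the pairs $(X_i,Y_i)$ are i.i.d.\ from \eqref{eq:model}. The data are $Y_1,\dots,Y_n$ and the order statistics $X_{(1)}<\dots<X_{(n)}$. The minimax risk is
\[
\cR_S(\mu)=\inf_{\hat m\in\cM}\ \sup_{m\in\cM(M,a)}E\int|\hat m-m|\,d\mu,\qquad\mu\in\{\mu_X,\hat\mu_X\}.
\]
Put
\[
w_n=\sigma_n\big(\log(e+n\sigma_n)\big)^{-1/\beta},\qquad\tau_n=n^{-(a+1)/(a+2)}=o(n^{-1/2}).
\]
Either $\sigma_n\le\tau_n$ or $n\sigma_n\ge n^{1/(a+2)}$, and therefore
\begin{equation}\label{eq:w}
w_n\le C\sigma_n(\log n)^{-1/\beta}+\tau_n .
\end{equation}

\begin{theorem}\label{th:SU}
For every noise law, $\cR_S(\hat\mu_X)\le\sigma_n$ and $\cR_S(\mu_X)\le2\sigma_n+C\tau_n$. Under Assumption~\ref{ass:U},
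\[
\cR_S(\hat\mu_X)\le Cw_n,\qquad\cR_S(\mu_X)\le C\big(\sigma_n(\log n)^{-1/\beta}+\tau_n\big).
\]
\end{theorem}

For $\sigma_n\ge n^{-1/2}$, the last two bounds are $O(\sigma_n(\log n)^{-1/\beta})$, hence $O(\min\{\sigma_n,v_n\})$. So Theorem~\ref{th:SU} contains \cite[Theorem 4.1]{DuM}, where $\tau_n$ carries an extra factor $\log n$. We turn to lower bounds.

\begin{theorem}\label{th:S0}
For every noise law, and also when $\sigma_n=0$, we have $\cR_S(\mu_X)\ge c\tau_n$.
\end{theorem}

\begin{theorem}\label{th:SL}
If $\delta\sim\cN(0,1)$, then $\cR_S(\mu)\ge c\,\sigma_n(\log n)^{-1/2}$ for $\mu\in\{\mu_X,\hat\mu_X\}$.
\end{theorem}

Theorem~\ref{th:S0} removes a logarithmic factor from \cite[Theorem 4.2]{DuM}. Theorem~\ref{th:SL} contains \cite[Theorem 4.3]{DuM} and the conclusion of the conditional result \cite[Theorem 4.5]{DuM}, with no lower restriction on $\sigma_n$. Combining Theorems~\ref{th:UL}, \ref{th:UU}, \ref{th:SU} and \ref{th:SL} with \eqref{eq:w} locates the phase transition. The rates are collected in Table~\ref{tab}.

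\begin{corollary}
Let $\delta\sim\cN(0,1)$ and $\mu\in\{\mu_X,\hat\mu_X\}$. Then $\cR_S(\mu)/\cR_U(\mu)\to0$ if and only if $\sigma_n\sqrt{n/\log n}\to0$. If $\sigma_n\sqrt{n/\log n}$ is bounded away from zero, then $\cR_S(\mu)$, $\cR_U(\mu)$ and $\cR_D$ are all of order $\sigma_n(\log n)^{-1/2}$.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
\hline
problem&minimax rate&range of $\sigma_n$\\
\hline
deconvolution&$\sigma_n(\log n)^{-1/2}+n^{-1/2}$&$(0,\bar\sigma]$\\
unlinked, either risk&$\sigma_n(\log n)^{-1/2}+n^{-1/2}$&$(0,\bar\sigma]$\\
shuffled, population risk&$\sigma_n(\log n)^{-1/2}+n^{-(a+1)/(a+2)}$&$(0,\bar\sigma]$\\
shuffled, empirical risk&$\sigma_n(\log n)^{-1/2}$&$[n^{-1+\eta},\bar\sigma]$\\
\hline
\end{tabular}
\caption{Rates for Gaussian noise, up to constants. Here $\eta\in(0,1)$ is fixed.}\label{tab}
\end{table}

\section{The multinomial conjecture}\label{sec:conj}

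This section is not used elsewhere. Throw $n$ balls independently and uniformly into $n$ cells, and let $n_j$ be the count in cell $j$. Conjecture 4.4 of \cite{DuM} asserts that for every $C>0$ there is a $c>0$ for which
\[
\liminf_{n\to\infty}E\prod_{j:\,n_j>0}\big(1-Cn^{-c/n_j}\big)^2>0 .
\]
This fails for $C=1$. Fix any $c>0$ and an integer $k>c$, and let $A$ be the number of cells with exactly $k$ balls. Then $EA/n\to e^{-1}/k!$. Moving one ball changes $A$ by at most two, so $\mathrm{Var}(A)\le2n$ by the Efron--Stein inequality. Hence $An^{-c/k}\to\infty$ in probability. All factors lie in $[0,1]$, so the product is at most $\exp(-2An^{-c/k})$, and its expectation tends to zero. The convergence is slow because of the factor $1/k!$, which is consistent with the simulations for $c=20$ and $n\le10^6$ in \cite{DuM}.

\section{Conclusion and future work}\label{sec:concl}

The comparison of the three models follows from two-point tests and from one estimate of the empirical law of the signals. Two questions are not settled here.
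\begin{enumerate}
\item As in \cite{DuM}, the noise-dependent lower bound for shuffled regression is proved only for Gaussian errors. Gaussianity enters only through the bound \eqref{eq:rho}, and it would be useful to have a substitute for other supersmooth laws.
\item When $\sigma_n$ is smaller than $n^{-1+\eta}$ for every $\eta>0$, our bounds on the empirical shuffled risk under Gaussian noise can differ by a factor of up to $\sqrt{\log n}$.
\end{enumerate}

\appendix
\section{Proof of the main results}\label{app:main}

\subsection{Notation and basic facts}

We write $\sigma=\sigma_n$. For laws $\nu,\nu'$ on $\R$ with distribution functions $F,F'$ and quantile functions $Q,Q'$, we have \cite[Theorems 2.9 and 2.10]{BL}
\begin{equation}\label{eq:W}
W_1(\nu,\nu')=\int_\R|F-F'|=\int_0^1|Q-Q'| .
\end{equation}
The variable $F_X(X)$ is uniform on $[0,1]$. Hence $m=Q\circ F_X$ belongs to $\cM$, and $m(X)$ has law $\nu$. For $m\in\cM$, let $\mu_m$ be the law of $m(X)$ and $\hat\mu_m$ the empirical law of the $m(X_i)$. The empirical laws of the $Y_i$ and of the $Z_i$ are $\hat\mu_Y$ and $\hat\mu_Z$. Total variation is $\TV(P,P')=\sup_A|P(A)-P'(A)|$.

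\subsection{Tools for the lower bounds}

The first lemma is Le Cam's two-point argument. Truncating the loss lets it cover the empirical risk as well.

\begin{lemma}\label{lem:two}
Let $P_\pm$ be the laws of the data under $m_\pm\in\cM$, in either regression model. Suppose that $\TV(P_+,P_-)\le1/8$ and that, for some $h>0$,
\begin{equation}\label{eq:sep}
\int\min\{|m_+-m_-|,h\}\,d\mu_X\ge h/4 .
\end{equation}
Then every estimator $\hat m$ satisfies $\max_\pm E_\pm\int|\hat m-m_\pm|\,d\mu\ge h/16$ for $\mu\in\{\mu_X,\hat\mu_X\}$.
\end{lemma}

Under Assumption~\ref{ass:L}, $\mu_\delta^*$ is integrable, so $\delta$ has a density. For $s>0$, let $f$ be the density of $s(\delta_1-\delta_2)$. It is even, and $f^*(t)=|\mu_\delta^*(st)|^2$. For $b>0$, the functions
\begin{equation}\label{eq:pair}
f_\pm(z)=f(z)(1\pm\sin bz)
\end{equation}
are therefore probability densities. Let $Q_\pm$ be their quantile functions, and set $m_\pm=\sigma\,Q_\pm\circ F_X$.

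\begin{lemma}\label{lem:pair}
Suppose Assumption~\ref{ass:L} holds. For every sufficiently small $s>0$ there is a constant $B$, not depending on $n$, $\sigma$ or $\mu_X$, such that with $b=B(\log n)^{1/\beta}$:
\begin{enumerate}
\item[(i)] $m_\pm\in\cM(M,a)$, and \eqref{eq:sep} holds with $h=2\sigma/b$;
\item[(ii)] the laws of $(Y_1,\dots,Y_n)$ under $m_+$ and $m_-$ are within $1/16$ in total variation.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:shuffle}
Let $(X_i,Y_i)_{i\le n}$ be i.i.d.\ with density $1+g$ relative to the product $P_X\otimes P_Y$ of their marginals. Suppose that $\rho^2=\int g^2\,d(P_X\otimes P_Y)<1$. Let $S$ be the law of $(X_1,\dots,X_n,Y_{\kappa(1)},\dots,Y_{\kappa(n)})$, where $\kappa$ is an independent uniform permutation. Then
\[
4\,\TV\big(S,P_X^{\otimes n}\otimes P_Y^{\otimes n}\big)^2\le\frac{\rho^2}{1-\rho^2}.
\]
\end{lemma}

\subsection{Tools for the upper bounds}

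\begin{lemma}\label{lem:fluct}
Let $(V_i,Y_i)_{i\le n}$ be i.i.d.\ copies of a pair of real variables $(V,Y)$. Let $\bar\mu$ be the average over $i$ of the conditional law of $Y_i$ given $V_i$. Then
\[
E\,W_1(\hat\mu_Y,\bar\mu)\le\Big(\frac2{an}\,E\big[|Y-V|\,(1+|V|+|Y|)^{1+a}\big]\Big)^{1/2}.
\]
\end{lemma}

In the deconvolution model with $\mu\in\cD(M,a)$ and $E|\delta|^{a+2}<\infty$, we apply this to the pairs $(0,Z_i)$ and to the pairs $(Z_i,Y_i)$. This gives, respectively,
\begin{align}
E\,W_1(\hat\mu_Z,\mu)&\le Cn^{-1/2},\label{eq:samp}\\
E\,W_1(\hat\mu_Y,\hat\mu_Z\star\mu_\epsilon)&\le C\sqrt{\sigma/n}.\label{eq:cond}
\end{align}

\begin{lemma}\label{lem:inv}
Under Assumption~\ref{ass:U}, there is a constant $C_0\ge1$ such that, for all $b\ge1$ and all laws $\nu,\nu'$ with finite first moments,
\[
W_1(\nu,\nu')\le\frac{C_0\sigma}b+e^{C_0b^\beta}\,W_1(\nu\star\mu_\epsilon,\nu'\star\mu_\epsilon).
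\]
\end{lemma}

\begin{lemma}\label{lem:pop}
Let $T=n^{1/(a+2)}$, and let $[x]$ be the point of $[-T,T]$ nearest to $x$. Let $m\in\cM(M,a)$, and let $\hat m$ be a random non-decreasing function, depending on $X_1,\dots,X_n$ in any way. Then
\[
E\int\big|[\hat m]-m\big|\,d\mu_X\le2\,E\int|\hat m-m|\,d\hat\mu_X+C\tau_n .
\]
\end{lemma}

\subsection{Proof of Theorems \ref{th:DL} and \ref{th:UL}}

Let the two samples be independent. The law of the $X$-sample does not depend on $m$, so the total variation between two data laws equals that between the laws of the $Y$-samples. Lemmas~\ref{lem:two} and \ref{lem:pair} then give the lower bound $c\sigma(\log n)^{-1/\beta}$.

For the other term, let $\Phi$ be the standard normal distribution function and take
\[
m_-=s\,\Phi^{-1}\circ F_X,\qquad m_+=m_-+h,\qquad h=s/(4\sqrt n).
\]
For a small constant $s$, both functions lie in $\cM(M,a)$, and \eqref{eq:sep} is clear. The Kullback divergence between $\cN(0,s^2)^{\otimes n}$ and $\cN(h,s^2)^{\otimes n}$ is $1/32$. By Pinsker's inequality their total variation is at most $1/8$, and adding noise cannot increase it. Lemma~\ref{lem:two} gives the lower bound $cn^{-1/2}$. The larger of the two bounds is at least half their sum, which proves Theorem~\ref{th:UL}.

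Now let $X$ be uniform. The quantile function $\hat m$ of a deconvolution estimator $\hat\mu$ is an estimator in the unlinked model, and $\int|\hat m-m|\,d\mu_X=W_1(\hat\mu,\mu_m)$ by \eqref{eq:W}. Since $\mu_m\in\cD(M,a)$ for $m\in\cM(M,a)$, Theorem~\ref{th:DL} follows.\qed

\subsection{Proof of Theorems \ref{th:DU}, \ref{th:UU} and \ref{th:SU}}

\emph{The estimator.} Under Assumption~\ref{ass:U}, we construct from the $Y_i$ alone an empirical law $\hat\nu$ of $n$ points $\hat z_1\le\dots\le\hat z_n$ such that, in the deconvolution model,
\begin{equation}\label{eq:key}
\sup_{\mu\in\cD(M,a)}E\,W_1(\hat\nu,\hat\mu_Z)\le Cw_n .
\end{equation}
Coupling $Y_i$ with $Z_i$ shows that, for any noise law,
\begin{equation}\label{eq:naive}
E\,W_1(\hat\mu_Y,\hat\mu_Z)\le\sigma E|\delta|\le\sigma .
\end{equation}
So $\hat\nu=\hat\mu_Y$ satisfies \eqref{eq:key} if $n\sigma\le e^{4C_0}$.

Otherwise, let $\hat\nu$ minimize $W_1(\nu\star\mu_\epsilon,\hat\mu_Y)$, to within $\sqrt{\sigma/n}$, over the empirical laws $\nu$ of $n$ points. The criterion is continuous in the points, so a measurable choice is the first suitable rational $n$-tuple in a fixed enumeration. Since $\hat\mu_Z$ is one of the competitors,
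\[
W_1(\hat\nu\star\mu_\epsilon,\hat\mu_Z\star\mu_\epsilon)\le2W_1(\hat\mu_Y,\hat\mu_Z\star\mu_\epsilon)+\sqrt{\sigma/n}.
\]
By \eqref{eq:cond} and Lemma~\ref{lem:inv}, for every $b\ge1$,
\[
E\,W_1(\hat\nu,\hat\mu_Z)\le C\sigma\big(b^{-1}+e^{C_0b^\beta}(n\sigma)^{-1/2}\big).
\]
Choose $b^\beta=\log(n\sigma)/(4C_0)$. The second term in parentheses becomes $(n\sigma)^{-1/4}$, and \eqref{eq:key} follows.

\medskip\noindent
\emph{Deconvolution.} By \eqref{eq:key}, \eqref{eq:samp} and \eqref{eq:w},
\begin{equation}\label{eq:dec}
E\,W_1(\hat\nu,\mu)\le C\big(\sigma(\log n)^{-1/\beta}+n^{-1/2}\big).
\end{equation}
This is Theorem~\ref{th:DU}.

\medskip\noindent
\emph{Regression.} Let $\hat m(x)=\hat z_i$, where $i$ is the least index with $x\le X_{(i)}$, and let $\hat m(x)=\hat z_n$ for $x>X_{(n)}$. Then $\hat m\in\cM$. Since $m$ is non-decreasing, \eqref{eq:W} gives
\begin{equation}\label{eq:iso}
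\int|\hat m-m|\,d\hat\mu_X=\frac1n\sum_{i=1}^n|\hat z_i-m(X_{(i)})|=W_1(\hat\nu,\hat\mu_m).
\end{equation}

In the unlinked model, the right side is at most $W_1(\hat\nu,\mu_m)+W_1(\mu_m,\hat\mu_m)$. Each term involves only one of the two samples. So \eqref{eq:dec} and \eqref{eq:samp} bound their expectations whatever $\pi$ is, which gives the empirical bound of Theorem~\ref{th:UU}.

In the shuffled model, the signals are $Z_i=m(X_i)$, so $\hat\mu_m=\hat\mu_Z$. By \eqref{eq:key}, the expectation of \eqref{eq:iso} is at most $Cw_n$. Taking $\hat\nu=\hat\mu_Y$ instead gives the bound $\sigma$ for any noise law, by \eqref{eq:naive}.

All the population bounds follow for the estimator $[\hat m]$ from Lemma~\ref{lem:pop}, \eqref{eq:w} and $\tau_n\le n^{-1/2}$.\qed

\subsection{Proof of Theorem \ref{th:S0}}

Let $p=1/(2n)$, $m_-=0$ and $m_+=(M/p)^{1/(a+2)}\one\{F_X>1-p\}$. Both functions lie in $\cM(M,a)$. Generate the two data sets from the same $X_i$ and $\delta_i$. With probability at least $1-np=1/2$, every $m_+(X_i)$ is zero and the data sets coincide. On that event, the two losses of any estimator add up to at least $\int m_+\,d\mu_X=M^{1/(a+2)}p^{(a+1)/(a+2)}$. Take expectations.\qed

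\subsection{Proof of Theorem \ref{th:SL}}

We use the pair \eqref{eq:pair}, for which $f$ is now the $\cN(0,2s^2)$ density. Fix a sign, and let $V=m_\pm(X)/\sigma$, which has density $f_\pm$. Let $V'$ be an independent copy of $V$, and let $\varphi$ be the standard normal density. The density of $Y/\sigma$ is $q(y)=E\varphi(y-V')$, and $1/q(y)\le E[1/\varphi(y-V')]$ by Jensen's inequality. So the quantity $\rho$ of Lemma~\ref{lem:shuffle} satisfies
\[
1+\rho^2=E\int\frac{\varphi(y-V)^2}{q(y)}\,dy\le E\int\frac{\varphi(y-V)^2}{\varphi(y-V')}\,dy=Ee^{(V-V')^2}.
\]
Since $f_\pm\le2f$, for $8s^2<1$ and every $b$ we obtain
\begin{equation}\label{eq:rho}
\rho^2\le4\iint\big(e^{(z-z')^2}-1\big)f(z)f(z')\,dz\,dz'=4\big((1-8s^2)^{-1/2}-1\big).
\end{equation}

Fix $s$ so small that this is at most $1/257$ and Lemma~\ref{lem:pair} applies, and take $b$ from that lemma with $\beta=2$. By Lemma~\ref{lem:shuffle}, each of the two permuted laws $S_\pm$ is within $1/32$ of the corresponding law with independent samples. By Lemma~\ref{lem:pair}(ii), the two laws with independent samples are within $1/16$ of each other. Hence $\TV(S_+,S_-)\le1/8$.

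The shuffled data have the law obtained from $S_\pm$ by sorting the covariates, and sorting cannot increase total variation. Lemma~\ref{lem:two} now gives the lower bound $\sigma/(8b)=c\sigma(\log n)^{-1/2}$.\qed

\section{Proof of the lemmas}\label{app:lem}

\subsection{Proof of Lemma \ref{lem:two}}

The truncated losses $\ell_\pm=\int\min\{|\hat m-m_\pm|,h\}\,d\mu$ are functions of the data with values in $[0,h]$. Hence $E_-\ell_-\ge E_+\ell_--h/8$. By the triangle inequality, $\ell_++\ell_-\ge\int\min\{|m_+-m_-|,h\}\,d\mu$. For either choice of $\mu$, the expectation of this integral is the left side of \eqref{eq:sep}. Thus $E_+\ell_++E_-\ell_-\ge h/4-h/8=h/8$.\qed

\subsection{Proof of Lemma \ref{lem:pair}}

(i) By symmetry, $f_\pm$ and $f$ have the same absolute moments. So
\[
\int|m_\pm|^{a+2}d\mu_X\le(\bar\sigma s)^{a+2}E|\delta_1-\delta_2|^{a+2}\le M
\]
for small $s$. Fix such an $s$; the constants below may depend on it. The function $z\mapsto(h/2)\sin(bz/\sigma)$ is $1$-Lipschitz and its range has length $h$. Therefore
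\[
\int\min\{|m_+-m_-|,h\}\,d\mu_X\ge\frac h2\int\sin(bz)\,(f_+-f_-)(z)\,dz=\frac h2\big(1-f^*(2b)\big).
\]
This is at least $h/4$ if $B$ is large, because $b\ge B(\log2)^{1/\beta}$.

(ii) Let $u=(f_+-f_-)\star\mu_\delta$ be the difference between the two densities of $Y/\sigma$. Fourier inversion gives
\[
\|u\|_\infty\le\frac1{2\pi}\int\big(f^*(t+b)+f^*(t-b)\big)|\mu_\delta^*(t)|\,dt\le Ce^{-cb^\beta}.
\]
For the last step, note that $f^*$ and $\mu_\delta^*$ are integrable. On $|t|\ge b/2$ we have $|\mu_\delta^*(t)|\le Ce^{-cb^\beta}$, and on $|t|<b/2$ we have $f^*(t\pm b)\le Ce^{-cb^\beta}$.

By Markov's inequality, $\|u\|_1\le2R\|u\|_\infty+C/R$ for every $R>0$. The choice $R=e^{cb^\beta/2}$ gives $\|u\|_1\le Cn^{-cB^\beta/2}$. The total variation between the $n$-fold products is at most $n\|u\|_1/2$. If $B$ is large, this is at most $1/16$ for all $n\ge2$.\qed

\subsection{Proof of Lemma \ref{lem:shuffle}}

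The density of $S$ relative to $P_X^{\otimes n}\otimes P_Y^{\otimes n}$ is
\[
L=\frac1{n!}\sum_\kappa\prod_{i=1}^n\big(1+g(x_i,y_{\kappa(i)})\big)=\sum_{|I|=|J|}L_{I,J},
\qquad
L_{I,J}=\frac{(n-k)!}{n!}\sum_{\lambda:I\to J}\ \prod_{i\in I}g(x_i,y_{\lambda(i)}).
\]
Here $I$ and $J$ are subsets of $\{1,\dots,n\}$ of the same size $k$, and $\lambda$ runs over the bijections from $I$ to $J$. The term with $k=0$ equals $1$.

The function $g$ has mean zero in each of its arguments. If $(I,J)\ne(I',J')$, some variable occurs in exactly one of $L_{I,J}$ and $L_{I',J'}$. Integrating over that variable shows that the two are orthogonal. Each of the $k!$ products in $L_{I,J}$ has $L^2$ norm $\rho^k$, so $\|L_{I,J}\|_2\le\rho^k/\binom nk$. There are $\binom nk^2$ pairs $(I,J)$ of size $k$, and hence
\[
\|L-1\|_1^2\le\|L-1\|_2^2\le\sum_{k=1}^n\rho^{2k}.
\]
The total variation is $\|L-1\|_1/2$.\qed

\subsection{Proof of Lemma \ref{lem:fluct}}

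At a point $t$, the two distribution functions differ by the average of the i.i.d.\ centered variables $\one\{Y_i\le t\}-P(Y_i\le t\mid V_i)$. Conditional expectation is the best predictor in $L^2$, so their variance is at most
\[
p(t)=E\big(\one\{Y\le t\}-\one\{V\le t\}\big)^2=P\big(\min\{V,Y\}\le t<\max\{V,Y\}\big).
\]
By \eqref{eq:W} and the Cauchy--Schwarz inequality,
\[
E\,W_1(\hat\mu_Y,\bar\mu)\le\int\sqrt{p(t)/n}\,dt\le\Big(\frac1n\int\frac{dt}{(1+|t|)^{1+a}}\ \int(1+|t|)^{1+a}p(t)\,dt\Big)^{1/2}.
\]
The first integral on the right is $2/a$. By Fubini's theorem, the second is the expected integral of $(1+|t|)^{1+a}$ between $V$ and $Y$, which is at most $E[|Y-V|(1+|V|+|Y|)^{1+a}]$.\qed

\subsection{Proof of Lemma \ref{lem:inv}}

By scaling, we may take $\sigma=1$. Let $K$ be the probability density proportional to $(\sin(x/4)/x)^4$. It has a finite first moment, so $K^*$ is continuously differentiable, and $K^*$ vanishes outside $[-1,1]$. Put $K_b(x)=bK(bx)$ and $\psi(t)=K^*(t/b)/\mu_\delta^*(t)$.

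The derivatives of $K^*$ and $\mu_\delta^*$ are bounded. So Assumption~\ref{ass:U} gives $|\psi|+|\psi'|\le e^{Cb^\beta}\one_{[-b,b]}$ for $b\ge1$. Let $k$ be the inverse Fourier transform of $\psi$. By the Cauchy--Schwarz inequality and Plancherel's identity,
\[
\|k\|_1^2\le\pi\int(1+x^2)|k(x)|^2dx=\frac12\int\big(|\psi|^2+|\psi'|^2\big)\le e^{Cb^\beta}.
\]
Comparing Fourier transforms shows that $\mu_\delta\star k=K_b$.

Let $D\in L^1(\R)$ be the difference between the distribution functions of $\nu$ and $\nu'$. Convolution with $K_b$ moves any law by at most $C/b$ in $W_1$. Hence, by \eqref{eq:W},
\[
W_1(\nu,\nu')\le\frac Cb+\|D\star K_b\|_1\le\frac Cb+\|k\|_1\,\|D\star\mu_\delta\|_1 .
\]
The last norm equals $W_1(\nu\star\mu_\delta,\nu'\star\mu_\delta)$.\qed

\subsection{Proof of Lemma \ref{lem:pop}}

For $|t|<T$, let $J_t$ be the symmetric difference of $\{\hat m\le t\}$ and $\{m\le t\}$. For both $\mu=\mu_X$ and $\mu=\hat\mu_X$,
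\[
\int\big|[\hat m]-[m]\big|\,d\mu=\int_{-T}^T\mu(J_t)\,dt .
\]
Also $|[\hat m]-[m]|\le|\hat m-m|$, and $\int|m-[m]|\,d\mu_X\le MT^{-(a+1)}=M\tau_n$. Since $T/n=\tau_n$, it suffices to prove that, for each $t$,
\begin{equation}\label{eq:level}
E\big[\mu_X(J_t)-2\hat\mu_X(J_t)\big]\le C/n .
\end{equation}

The number $u=\mu_X\{m\le t\}$ is not random. Let $N_j^+$ and $N_j^-$ count the $F_X(X_i)$ lying in $(u,u+j/n)$ and in $(u-j/n,u)$, respectively. We consider only those integers $j$ for which the interval is contained in $[0,1]$, so each count is binomial with mean $j$.

Both level sets are initial intervals of $[0,1]$, so one contains the other. With $j=\lfloor n\mu_X(J_t)\rfloor$, the set $J_t$ therefore contains all the $X_i$ counted by $N_j^+$, or all those counted by $N_j^-$. Consequently
\[
n\mu_X(J_t)-2n\hat\mu_X(J_t)\le1+\sum_\pm\sum_{j\ge1}(j-2N_j^\pm)_+ .
\]
The right side does not involve $\hat m$. Chernoff's bound gives $P(N_j^\pm\le j/2)\le e^{-j/8}$, so its expectation is at most $1+2\sum_{j\ge1}je^{-j/8}<\infty$. This proves \eqref{eq:level}.\qed

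\end{document}
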